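\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\grad}{\operatorname{grad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Canonical curves: Aronhold's theorem in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a classical theorem of Aronhold, seven general lines in the plane are
bitangents of a smooth quartic. In higher genus the bitangents are replaced by
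the theta hyperplanes, and Caporaso and Sernesi proved that the set of all of
them determines the general canonical curve. Here we solve the existence problem
in every genus: $g+4$ general hyperplanes of $\PP^{g-1}$ are theta hyperplanes
of a finite, nonzero number of smooth canonical curves, and no other number of
hyperplanes has this property. For $g\ge 56$ their characteristics can be any
essentially independent sequence. We also prove that the theta hyperplanes of a
general curve are in linearly general position.
\end{abstract}
\maketitle

\section{Introduction}

A smooth plane quartic has $28$ bitangents. Aronhold showed in 1864 that seven
of them can be assigned at will: seven general lines are bitangents of a smooth
quartic, which is unique if every three of them are required to be azygetic
(cf.\ \cite{Ar}, \cite[Chapter 6]{Do}). Thus the six projective invariants of
seven lines serve as moduli for curves of genus three.

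Let now $C\subset\PP^{g-1}$ be a smooth complex canonical curve of genus
$g\ge3$. A \emph{theta hyperplane} of $C$ is a hyperplane cutting out a divisor
$2D$ with $h^0(D)=1$. The general curve has $2^{g-1}(2^g-1)$ of them, one for
each odd theta characteristic. Caporaso and Sernesi proved that the general
curve is determined by the set of all its theta hyperplanes \cite{CS1,CS2}.
Explicit reconstructions were given by Lehavi in genus $3$, $4$ and $5$
\cite{Le3,Le4,Le5}, and by \c{C}elik and Lehavi in genus $6$ and $7$ \cite{CL}.
Grushevsky and Salvati Manni recovered the general principally polarized abelian
variety from the gradients of its odd theta functions \cite{GSM}.

All these results start from hyperplanes that are already known to come from a
curve or an abelian variety. They leave open the existence half of Aronhold's
theorem: how many theta hyperplanes can be assigned at will? For points in place
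of hyperplanes this is the interpolation problem, treated by Stevens for
canonical curves \cite{St} and by Larson and Vogt for all Brill--Noether curves
\cite{LV}. Let us count parameters. Canonical curves in $\PP^{g-1}$ form a
family of dimension
\begin{equation}\label{count}
(3g-3)+(g^2-1)=(g-1)(g+4),
\end{equation}
and a theta hyperplane imposes $g-1$ conditions. So the expected answer is
$g+4$, with finitely many solutions. The count alone does not decide the matter.
Already in genus three the conditions are dependent for some choices of the
seven characteristics (Proposition \ref{genus3}).

We prove that the expected answer is correct for every $g$ (Theorem \ref{main}).
To our knowledge this was not known for any $g\ge4$. For $g\ge56$ we show
moreover that the characteristics can be any essentially independent sequence.
Hence, in large genus, almost any $g+4$ theta hyperplanes determine the general
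curve up to finitely many choices, while $g+3$ never do. In every genus we
obtain $3g-3$ algebraically independent moduli, written as cross-ratios of
Jacobian Nullwerte (Corollary \ref{moduli}). Functional independence of theta
constants on the moduli space was studied by Rauch \cite{Ra}.

We work with the $g\times(g+4)$ matrix whose columns are the gradients of $g+4$
odd theta functions, and the proof has two steps. First we show that no maximal
minor of such a matrix vanishes identically on the Jacobian locus. In other
words, any $g$ theta hyperplanes of a general curve are linearly independent
(Theorem \ref{position}). On the whole Siegel space these minors and their
nonvanishing were studied by Igusa \cite{IgNu} and Salvati Manni \cite{SM}. Then
we let the curve acquire an elliptic tail, with the characteristics distributed
so that the limit matrices fill the hypersurface where one minor vanishes. By
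the first step the irreducible variety of all our matrices is larger than this
hypersurface, so it is the whole space.

\section{Systems of characteristics}\label{chars}

This section contains the combinatorics that we need. For the basic facts on
characteristics we refer to \cite[Chapter V]{Ig}. Only Lemma \ref{cycle} and
Definition \ref{ext} are used for the statements that hold in every genus.

A characteristic of genus $g$ is a vector $m=[m',m'']\in\F_2^{2g}$. We set
\[
q(m)={}^tm'm'',\qquad \langle m,n\rangle={}^tm'n''+{}^tm''n',
\]
and call $m$ even or odd according as $q(m)=0$ or $1$. To $m$ we attach the
quadratic form
\[
q_m(x)=q(m+x)+q(m)=q(x)+\langle m,x\rangle ,
\]
whose polar form is $\langle\ ,\ \rangle$. The group
$\Gamma_g=\mathrm{Sp}(2g,\Z)$ acts on characteristics by affine maps, whose
linear parts $\bar\gamma$ run through $\mathrm{Sp}(2g,\F_2)$. The two orbits are
the even and the odd characteristics, and
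$q_{\gamma\cdot m}(\bar\gamma x)=q_m(x)$. Sequences in the same orbit are called
\emph{conjugate}. We write $m=n\oplus\mu$ when $n$ consists of the first $g-1$
entries of $m'$ and $m''$, and $\mu$ of the last ones.

For a sequence $M=(m_a)_{a\in I}$, let $W_M$ be the span of the vectors
$m_a+m_b$. The forms $q_{m_a}$ all agree on $W_M^\perp$. The sequence is
\emph{essentially independent} if no sum of a positive even number of its
members is zero, that is, if $\dim W_M=|I|-1$.

\begin{lemma}\label{cycle}
Let $g\ge2$. Any sequence of $g$ distinct odd characteristics of genus $g$ is
conjugate to one of the form $m_a=n_a\oplus[0,\delta_a]$, where the $n_a$ are
odd and $n_a=n_b$ for at most one pair $a<b$.
\end{lemma}

\begin{proof}
We look for a nonzero $x\in W_M^\perp$ with $q_{m_1}(x)=0$ which equals
$m_a+m_b$ for at most one pair. Recall that a quadratic form over $\F_2$ in at
least three variables has a nontrivial zero.

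If $\dim W_M=g-1$, the sums $m_a+m_b$ are distinct and
$\dim W_M^\perp=g+1\ge3$, so $x$ exists. If $\dim W_M\le g-2$, a complement of
$W_M\cap W_M^\perp$ in $W_M^\perp$ has dimension at least $4$. We take $x$ in
this complement, so that $x\notin W_M$.

After a conjugation, $x=0\oplus[0,1]$. Then $q_{m_a}(x)=0$ says that the last
entry of $m_a'$ is zero, and $n_a=n_b$ says that $m_a+m_b=x$.
\end{proof}

\begin{definition}\label{ext}
A \emph{system} of genus $g\ge2$ is a sequence of $g+4$ distinct odd
characteristics of genus $g$. Let $N=(n_a)_{a\in I}$ be a system of genus $g-1$,
let $j,k,l\in I$ be distinct, and let $n_o$ be an even characteristic of genus
$g-1$, where $o$ is a new index. Put
\[
\mu_o=[1,1],\qquad \mu_j=[1,0],\qquad \mu_k=\mu_l=[0,1],
\]
and $\mu_a=[0,0]$ for the other indices. The system
$(n_a\oplus\mu_a)_{a\in I\cup\{o\}}$ of genus $g$ is called an \emph{extension}
of $N$ along $(o,j,k,l)$.
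\end{definition}

In the rest of this section we show that, in large genus, all essentially
independent systems come from a single one by repeated extension.

The graph $G(M)$ of a system has vertex set $I$, and $ab$ is an edge when
$\langle m_a,m_b\rangle=1$. To \emph{toggle} a pair $ab$ is to add this edge if
it is absent and to remove it if it is present. To \emph{switch} at a vertex is
to toggle all the pairs containing it. We write $G\sim G'$ if the two graphs
differ by switchings.

Fix an index $1\in I$. The Gram matrix
\begin{equation}\label{gram}
\bigl(\langle m_1+m_a,\,m_1+m_b\rangle\bigr)_{a,b\ne1}
\end{equation}
records the edges of the unique graph equivalent to $G(M)$ in which $1$ is
isolated. Hence the class of $G(M)$ is invariant under conjugation. For any
graph $G$ let $\rho(G)$ be the rank of its adjacency form over $\F_2$,
restricted to the space of even subsets of vertices. Switching does not change
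$\rho$, and passing to an induced subgraph does not increase it. The number
$\rho(M):=\rho(G(M))$ is the rank of \eqref{gram}. An alternating matrix has
nonsingular principal submatrices of every even size up to its rank. So, if
$\rho(G)\ge2s$, there is a set $K$ of $2s+1$ vertices with $\rho(G|_K)=2s$.

If $M$ is an extension of $N$ along $(o,j,k,l)$, then
\begin{equation}\label{toggle}
G(N)\ \text{is obtained from}\ G(M)\ \text{by deleting $o$ and toggling $jk$, $jl$.}
\end{equation}
The next lemma is classical, cf.\ \cite[Chapter V]{Ig}.

\begin{lemma}\label{witt}
Two essentially independent systems $M$, $\tilde M$ with $G(M)\sim G(\tilde M)$
are conjugate.
\end{lemma}

\begin{proof}
We may assume $m_1=\tilde m_1$. The bases $(m_1+m_a)$ of $W_M$ and
$(m_1+\tilde m_a)$ of $W_{\tilde M}$ have the same Gram matrix and consist of
zeros of $q_{m_1}$. By Witt's theorem an isometry $\bar\gamma$ of $q_{m_1}$ maps
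the first basis to the second. Then $\gamma$ fixes $m_1$, and so it maps $M$ to
$\tilde M$.
\end{proof}

Let $M$ be an essentially independent system, and let $R=W_M\cap W_M^\perp$.
Since $\dim W_M=g+3$, we have
\begin{equation}\label{dims}
\dim R=g+3-\rho(M),\qquad \dim W_M^\perp/R=\rho(M)-6 .
\end{equation}
In particular $\rho(M)\ge6$. We call four distinct indices $(o,j,k,l)$
\emph{admissible} if $M$ is conjugate to an extension along $(o,j,k,l)$ of an
essentially independent system.

\begin{lemma}\label{descent}
Let $M$ be an essentially independent system of genus $g\ge4$.
\begin{itemize}
\item[(i)] If $\rho(M)\ge12$, every quadruple is admissible.
\item[(ii)] There is a set $J$ of at most $\rho(M)+2$ indices such that every
quadruple disjoint from $J$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Put $X=\{o,j\}$ and $Y=\{o,k,l\}$, with indicator functions $1_X$ and $1_Y$. It
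is enough to find $x,y$ with
\[
\langle x,y\rangle=1,\qquad q_{m_a}(x)=1_X(a),\qquad q_{m_a}(y)=1_Y(a)
\quad(a\in I),
\]
whose span meets $W_M$ only in $0$. Indeed, after a conjugation
$x=0\oplus[0,1]$ and $y=0\oplus[1,0]$. Then
$m_a=n_a\oplus[q_{m_a}(x),q_{m_a}(y)]$ has the shape of Definition \ref{ext}. A
relation among the $n_a$, $a\ne o$, would give a nonzero vector of $W_M$ in the
span of $x,y$.

Fix an index $1$ outside the quadruple and write $Q=q_{m_1}$. By essential
independence, the linear equations
\[
\langle m_1+m_a,x\rangle=1_X(a),\qquad \langle m_1+m_a,y\rangle=1_Y(a)
\]
have a solution $x,y$, which we may replace by $x+u,\ y+v$ with
$u,v\in W_M^\perp$. Besides the condition on the span, it remains to achieve
\[
Q(x+u)=Q(y+v)=0,\qquad \langle x+u,y+v\rangle=1 .
\]

(i) By \eqref{dims}, $W_M^\perp$ contains a nondegenerate subspace of dimension
$6$. Hence it contains an orthogonal sum $U$ of two hyperbolic planes for $Q$,
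with standard bases $e_1,f_1$ and $e_2,f_2$. Subtracting their projections to
$U$, we may assume $x,y\in U^\perp$. Now
\[
u=e_1+Q(x)f_1,\qquad v=e_2+Q(y)f_2+(1+\langle x,y\rangle)f_1
\]
satisfy the three equations. No nontrivial combination of $x+u$ and $y+v$ lies
in $U^\perp$, which contains $W_M$.

(ii) The form $Q$ is linear on $R$. Its kernel $R_0\subset R$ does not depend on
the index $1$. Identify $W_M$ with the space of even subsets of $I$, by
$S\mapsto w_S=\sum_{a\in S}m_a$. Then $R_0$ has codimension at most $\rho(M)+2$
in $\F_2^I$, so its annihilator in $\F_2^I$ has dimension at most $\rho(M)+2$.
Choose $J$ of at most this size so that the annihilator projects injectively to
$\F_2^J$.

If the quadruple is disjoint from $J$, none of $1_X$, $1_Y$, $1_X+1_Y$
annihilates $R_0$. Since $\langle w_S,x\rangle=|S\cap X|$ and
$\langle w_S,y\rangle=|S\cap Y|$ modulo $2$, the forms $\langle\cdot,x\rangle$
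and $\langle\cdot,y\rangle$ are independent on $R_0$. So there are $u,v\in R_0$
with
\[
\langle u,x\rangle=Q(x),\quad \langle u,y\rangle=1+\langle x,y\rangle,\quad
\langle v,x\rangle=0,\quad \langle v,y\rangle=Q(y).
\]
They satisfy the three equations. No nontrivial combination of $x+u$ and $y+v$
lies in $R_0^\perp$, which contains $W_M$.
\end{proof}

\begin{lemma}\label{twostep}
Let $N$ be an essentially independent system with $W_N$ nondegenerate. Two
suitable successive extensions give a system with the same two properties.
\end{lemma}

\begin{proof}
The even characteristics lie in no proper affine subspace, because they include
$0$ and the standard basis.

Extend $N$ along $(o,j,k,l)$. A relation in the extension forces
$n_o=\sum_{a\in S}n_a$ with $|S|$ odd and $j\in S$. These sums form a proper
affine subspace, so we can choose $n_o$ to make the extension $N_1$ essentially
independent.

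Let $M$ be an extension of $N_1$ along $(o',j,k,l)$. The pairs $jk$, $jl$ have
been toggled twice, so $G(M)$ induces $G(N)$ on the original indices. Let $W'$
be the span of the $m_a+m_b$ with $a,b\ne o'$. It contains a nondegenerate
hyperplane, so its radical is spanned by one vector $w=w_1\oplus\nu$. Here
$w_1\ne0$, because $N_1$ is essentially independent. Thus
$\langle m_{o'}+m_j,w\rangle$ is a nonconstant affine function of $n_{o'}$, and
we choose $n_{o'}$ even so that its value is $1$. Then $m_{o'}+m_j\notin W'$,
and $W_M$ is nondegenerate.
\end{proof}

\begin{prop}\label{chain}
Let $N_0$ be an essentially independent system of genus $11$ with
$\rho(N_0)=14$. Up to relabelling, every essentially independent system of genus
$g\ge56$ is obtained from $N_0$ by a chain of extensions and conjugations.
\end{prop}

\begin{proof}
The given system has at least $60$ members. We descend from it along admissible
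quadruples, following its graph $G$, up to switching, by \eqref{toggle}.

\smallskip\noindent\emph{Step 1.} Suppose $\rho=\rho(G)\le10$. Take a set $K$ of
$\rho+1$ vertices with $\rho(G|_K)=\rho$, and form the matrix \eqref{gram} with
$1\in K$. The Schur complement of the block indexed by $K\setminus\{1\}$ is
zero. By Lemma \ref{descent}(ii) there is an admissible quadruple disjoint from
$K$. After the descent the Schur complement is the adjacency matrix of the two
edges $jk$, $jl$, so $\rho$ has increased by $2$. After at most three descents
we have $\rho(G)\ge12$, and at least $57$ vertices remain.

\smallskip\noindent\emph{Step 2.} Choose a set $K$ of $13$ vertices with
$\rho(G|_K)=12$. Choose a set $L$ of $15$ other vertices, and identify it with
the index set of $N_0$. Fix distinct $j_0,k_0,l_0\in L$, and let $G_1$ be
$G(N_0)$ with $j_0k_0$ and $j_0l_0$ toggled. This changes the form by one of
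rank at most $2$, so $\rho(G_1)\ge12$.

A random switching toggles each of the $105$ pairs in $L$ with probability
$1/2$. Hence $G|_L$ differs from some graph equivalent to $G_1$ in at most $52$
pairs. Group these, as long as possible, into couples $\{jk,jl\}$ with a common
vertex. The pairs left over are disjoint, so there are at most $7$ of them. We
get at most $29$ couples and single pairs in all.

For each of them we make one descent, deleting a vertex $o\notin K\cup L$; at
least $29$ such vertices are available. For a couple $\{jk,jl\}$ we use
$(o,j,k,l)$. For a single pair $jk$ we use $(o,j,k,l)$ with any $l\in K$. The
graph $G|_K$ never changes, so all these quadruples are admissible by Lemma
\ref{descent}(i). At the end $G|_L\sim G_1$.

\smallskip\noindent\emph{Step 3.} While at least two vertices remain outside
$L$, we descend with $o,j\notin L$. This leaves $G|_L$ unchanged, so
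$\rho(G)\ge12$ throughout and Lemma \ref{descent}(i) applies. We delete the last
vertex $o\notin L$ along $(o,j_0,k_0,l_0)$. The resulting graph is equivalent to
$G(N_0)$, and Lemma \ref{witt} concludes the proof.
\end{proof}

\section{Theta functions}\label{theta}

We now recall the analytic expression of the theta hyperplanes and its behaviour
under degeneration. Let $\HH_g$ be the Siegel upper half-space. Representing
characteristics by vectors with entries $0$ and $1$, we set
\[
\theta_m(\tau,z)=\sum_{p\in\Z^g+m'/2}
\exp\bigl(\pi i\,{}^tp\tau p+2\pi i\,{}^tp(z+m''/2)\bigr).
\]
This function of $z$ has the parity of $m$, and for $\alpha,\beta\in\Z^g$
\begin{equation}\label{period}
\theta_m(\tau,z+\alpha+\tau\beta)=(-1)^{{}^tm'\alpha+{}^tm''\beta}\,
e^{-\pi i\,{}^t\beta\tau\beta-2\pi i\,{}^t\beta z}\,\theta_m(\tau,z).
\end{equation}
For $m$ odd, let $\grad\theta_m(\tau)$ be the column of the $z$-derivatives at
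$z=0$. By the transformation formula \cite{Ig}, for
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_g$
\begin{equation}\label{transf}
\grad\theta_{\gamma\cdot m}(\gamma\cdot\tau)\in
\C^*\cdot(c\tau+d)\grad\theta_m(\tau).
\end{equation}
The \emph{Jacobian Nullwert} of $g$ odd characteristics is
\[
D(m_1,\dots,m_g)=\det(\grad\theta_{m_1},\dots,\grad\theta_{m_g}).
\]

Let $\J_g\subset\HH_g$ be the set of period matrices of smooth curves with a
symplectic homology basis. It is invariant under $\Gamma_g$. It is also a
holomorphic image of Teichm\"uller space, which is a connected manifold. So
finitely many holomorphic functions, none of them identically zero on $\J_g$,
are all nonzero at the general point of $\J_g$. This applies to the even theta
constants, since they have no common zero and $\Gamma_g$ permutes their zero
loci transitively.

Let $C$ have period matrix $\tau$ and normalized differentials
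$\omega={}^t(\omega_1,\dots,\omega_g)$. By Riemann's singularity theorem, for
$m$ odd, $\grad\theta_m(\tau)\neq0$ exactly when the corresponding theta
characteristic has $h^0=1$. In that case the divisor of the differential
\[
b_m={}^t\omega\,\grad\theta_m(\tau)
\]
is twice its effective divisor \cite[Chapter I]{Fay}. Thus, for $C$ not
hyperelliptic, the nonzero gradients are the coefficient vectors of the theta
hyperplanes.

Write a point of $\HH_g$ in blocks of sizes $g-1$ and $1$,
\[
\tau=\begin{pmatrix}\tau'&u\\{}^tu&\sigma\end{pmatrix}.
\]
Summing first over the first $g-1$ indices gives the Fourier--Jacobi expansion
\begin{equation}\label{FJ}
\theta_{n\oplus\mu}\bigl(\tau,(z,w)\bigr)=\sum_{\nu\in\Z+\mu'/2}
e^{\pi i\nu^2\sigma+2\pi i\nu(w+\mu''/2)}\,\theta_n(\tau',z+\nu u).
\end{equation}
We use it along the two standard degenerations, to an irreducible nodal curve
and to a curve with an elliptic tail. Only the leading terms of the formulas of
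Fay \cite[Chapter III]{Fay} and Yamada \cite{Ya} are needed.

\begin{prop}[Fay, Yamada]\label{fay}
Let $C'$ be a smooth curve of genus $g-1\ge1$, with period matrix $\tau'_0$ and
normalized differentials $\omega$.
\begin{itemize}
\item[(i)] For distinct points $P_0,P$ in a coordinate disc of $C'$, there is a
family in $\J_g$ along which $\tau'\to\tau'_0$, $u\to\int_{P_0}^P\omega$ and
$\operatorname{Im}\sigma\to+\infty$.
\item[(ii)] For $P\in C'$ and $\sigma_0\in\HH_1$, there is a family in $\J_g$,
with a parameter $t\to0$, along which $\tau'\to\tau'_0$, $\sigma\to\sigma_0$ and
$u/t\to\omega(P)$. Here differentials are evaluated in a local coordinate at
$P$.
\end{itemize}
\end{prop}

\section{The matrix of theta hyperplanes}\label{matrix}

To a system $M=(m_a)_{a\in I}$ of genus $g$ we attach the $g\times(g+4)$ matrix
\[
A_M(\tau)=\bigl(\grad\theta_{m_a}(\tau)\bigr)_{a\in I}.
\]
Its maximal minors are Jacobian Nullwerte, and our first task is to show that
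they are all nonzero for the general curve.

\begin{theorem}\label{position}
Let $m_1,\dots,m_g$ be distinct odd characteristics of genus $g\ge1$. Then
$D(m_1,\dots,m_g)$ does not vanish identically on $\J_g$. In particular, the
theta hyperplanes of a general canonical curve are in linearly general position.
\end{theorem}

\begin{proof}
For $g=1$ the odd theta function has a simple zero. Let $g\ge2$ and argue by
induction. By \eqref{transf} we may assume that $m_a=n_a\oplus[0,\delta_a]$ is
as in Lemma \ref{cycle}. Put $\varepsilon=e^{\pi i\sigma}$. Since $\theta_{n_a}$
is odd, \eqref{FJ} gives
\[
\grad\theta_{m_a}(\tau)=
\begin{pmatrix}
\grad\theta_{n_a}(\tau')+O(\varepsilon)\\[2pt]
4\pi i\,(-1)^{\delta_a}\varepsilon\,\theta_{n_a}(\tau',u)+O(\varepsilon^4)
\end{pmatrix},
\]
locally uniformly in $(\tau',u)$. Take a general curve $C'$ of genus $g-1$.
Along the family of Proposition \ref{fay}(i), the quotient
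$D(m_1,\dots,m_g)/(4\pi i\varepsilon)$ tends to
\begin{equation}\label{limit}
\sum_{a=1}^g(-1)^{g+a+\delta_a}\,
D(n_1,\dots,\widehat{n_a},\dots,n_g)(\tau'_0)\;f_{n_a}(P),
\end{equation}
where $f_n(P)=\theta_n\bigl(\tau'_0,\int_{P_0}^P\omega\bigr)$. It suffices to
show that \eqref{limit} is not identically zero in $P$. By analytic continuation
we may let $P$ range over the universal cover of $C'$.

By induction $b_n\ne0$ for each odd $n$, so we can choose $P_0$ outside the
zeros of all the $b_n$. As $df_n=b_n$ at $P_0$, no $f_n$ is identically zero. By
\eqref{period}, the group $\pi_1(C')$ acts on the quotients $f_n/f_{n_1}$
through characters, which are distinct for distinct $n$. Hence the $f_n$ are
linearly independent.

If the $n_a$ are distinct, the coefficients in \eqref{limit} are nonzero by
induction, and we are done. Otherwise we may assume that $n_1=n_2$ is the only
coincidence. Then $\delta_1\ne\delta_2$, the terms with $a\ge3$ vanish, and
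\eqref{limit} equals $\pm2D(n_2,\dots,n_g)(\tau'_0)f_{n_1}$. This is again
nonzero.
\end{proof}

A change of coordinates in $\PP^{g-1}$ multiplies $A_M(\tau)$ on the left, and a
change of the equations of the hyperplanes rescales its columns. This suggests
the following definition.

\begin{definition}
Let $Y_M$ be the Zariski closure of the set of matrices $S\,A_M(\tau)\,T$, where
$\tau\in\J_g$, $S\in\mathrm{GL}(g,\C)$, and $T$ is diagonal and invertible. The
system $M$ is \emph{free} if $Y_M$ is the space of all $g\times(g+4)$ matrices.
\end{definition}

The variety $Y_M$ is irreducible, being the closure of a holomorphic image of a
connected manifold. It does not change if we use only general $\tau\in\J_g$. By
\eqref{transf}, it depends only on the conjugacy class of $M$.

Let us give the geometric meaning of freeness for $g\ge3$. Smooth canonical
curves in $\PP^{g-1}$ are parametrized by a smooth irreducible variety of
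dimension \eqref{count}. Let $\ZZ_n$ be the variety of such curves together with
$n$ ordered distinct theta hyperplanes. The parity of a theta characteristic is
constant in families, so the condition $h^0=1$ is open. Hence $\ZZ_n$ is \'etale
over the variety of curves, and has pure dimension $(g-1)(g+4)$. Forgetting the
curve gives a morphism
\[
\Phi_n:\ZZ_n\longrightarrow(\check\PP^{g-1})^n .
\]
The conjugacy class of the sequence of characteristics is locally constant on
$\ZZ_{g+4}$. The locus $\ZZ_M$ where it is the class of $M$ is a single
component. Indeed, it is an image of the product of $\mathrm{GL}(g,\C)$ with the
complement of a proper analytic subset of Teichm\"uller space. Therefore
\begin{equation}\label{dominant}
M\ \text{is free}\iff \Phi_{g+4}|_{\ZZ_M}\ \text{is dominant.}
\end{equation}
In genus three a standard tangent space computation decides the question.

\begin{prop}\label{genus3}
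A system $m_1,\dots,m_7$ of genus $3$ is free if and only if
$m_1+\dots+m_7$ is even.
\end{prop}

\begin{proof}
Let $C=\{F=0\}$ be a smooth quartic, and let the bitangent $\ell_a$ cut out
$2D_a$. A first order deformation $F+\epsilon F_1$ restricts to a square on
$\ell_a$ exactly when $F_1$ vanishes on $D_a$. So the kernel of $d\Phi_7$ is
$H^0(4K_C-\sum D_a)$. Now $4K_C-\sum D_a$ is linearly equivalent to
\[
D_1+D_2+D_3+D_4-D_5-D_6-D_7 ,
\]
which is the theta characteristic labelled by $\sum m_a$. On a smooth quartic it
is effective exactly when it is odd. Source and target have dimension $14$, so
the claim follows from \eqref{dominant} and generic smoothness.
\end{proof}

\begin{remark}\label{examples}
Label the odd characteristics of genus three by the pairs in $\{1,\dots,8\}$, as
in the bitangent matrix (cf.\ \cite{DFS}, \cite[Chapter 6]{Do}). A sum of an
even number of them is zero exactly when the symmetric difference of the pairs
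has $0$ or $8$ elements. A sum of an odd number of them is odd exactly when the
symmetric difference has $2$ or $6$ elements. So the Aronhold set
$18,28,\dots,78$ is essentially independent and free. The system
$12,13,23,34,45,56,67$ is essentially independent, but it is not free.
\end{remark}

\section{Determining the curve from $g+4$ hyperplanes}\label{determine}

We construct free systems by induction on the genus, starting from $g=2$. Here
the six odd characteristics form a system, and the six differentials $b_m$
vanish at the six Weierstrass points. The columns of $A_M(\tau)$ are therefore
equations of the branch points of the canonical map, which can be any six
distinct points of $\PP^1$. Hence this system is free.

The inductive step is the following.

\begin{prop}\label{step}
Every extension of a free system is free.
\end{prop}

\begin{proof}
Let $N=(n_a)_{a\in I}$ be a free system of genus $g-1\ge2$, and let $M$ be an
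extension of $N$ along $(o,j,k,l)$. We put the column $o$ last. Let $\Delta$ be
the minor formed by the $g$ columns indexed by $I\setminus\{j,k,l\}$. We shall
prove that
\begin{equation}\label{claim}
\{\Delta=0\}\subset Y_M .
\end{equation}
By Theorem \ref{position}, $\Delta$ does not vanish identically on $Y_M$. So
\eqref{claim} implies that the irreducible variety $Y_M$ strictly contains a
hypersurface, and hence that $M$ is free.

Expanding \eqref{FJ} in $u$, and denoting $w$-derivatives by primes, we get
\begin{multline*}
\theta_{n\oplus\mu}\bigl(\tau,(z,w)\bigr)=\theta_\mu(\sigma,w)\,\theta_n(\tau',z)\\
+\frac{1}{2\pi i}\,\theta_\mu'(\sigma,w)\;{}^tu\,\grad_z\theta_n(\tau',z)+O(|u|^2).
\end{multline*}
For $\mu$ even put
$\kappa_\mu(\sigma)=\theta''_\mu(\sigma,0)/\theta_\mu(\sigma,0)$. Then, for
$a\in I$,
\[
\frac{\grad\theta_{m_a}(\tau)}{\theta_{\mu_a}(\sigma,0)}=
\begin{pmatrix}
\grad\theta_{n_a}(\tau')+O(|u|)\\[2pt]
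\frac{1}{2\pi i}\,\kappa_{\mu_a}(\sigma)\;{}^tu\,\grad\theta_{n_a}(\tau')+O(|u|^2)
\end{pmatrix},
\]
while
\[
\grad\theta_{m_o}(\tau)=
\begin{pmatrix}
O(|u|)\\[2pt]
\theta'_{11}(\sigma,0)\,\theta_{n_o}(\tau',0)+O(|u|)
\end{pmatrix}.
\]

Take a general curve $C'$ of genus $g-1$ and follow the family of Proposition
\ref{fay}(ii). In the matrix with the columns above, multiply the last row by
$2\pi i/t$ and the last column by $t$. These operations preserve $Y_M$, which is
closed. Letting $t\to0$ we obtain
\[
\begin{pmatrix}
A_N(\tau'_0)&0\\[2pt]
\bigl(\kappa_{\mu_a}(\sigma_0)\,b_{n_a}(P)\bigr)_{a\in I}&s
\end{pmatrix}\in Y_M ,
\]
where $s\ne0$ because $\theta_{n_o}(\tau_0',0)\ne0$.

The row $(b_{n_a}(P))_{a\in I}={}^t\omega(P)A_N(\tau'_0)$ is a combination of
the upper rows. We subtract $\kappa_{00}(\sigma_0)$ times this combination from
the last row. This kills all its entries in $I\setminus\{j,k,l\}$.

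To compute the other three, put $\lambda=\theta_{10}^4/\theta_{00}^4$, a
nonconstant function of $\sigma$. Jacobi's identity gives
$1-\lambda=\theta_{01}^4/\theta_{00}^4$, and the heat equation gives
$\kappa_\mu=4\pi i\,\frac{d}{d\sigma}\log\theta_\mu(\sigma,0)$. Hence
\[
\kappa_{10}-\kappa_{00}=\frac{\pi i}{\lambda}\,\frac{d\lambda}{d\sigma},\qquad
\kappa_{01}-\kappa_{00}=\frac{\pi i}{\lambda-1}\,\frac{d\lambda}{d\sigma}.
\]
So, for general $\sigma_0$ and $P$, the entries $r_j,r_k,r_l$ of the new last
row satisfy
\[
(r_j:r_k:r_l)=
\Bigl(\frac{\lambda(\sigma_0)-1}{\lambda(\sigma_0)}\,b_{n_j}(P):b_{n_k}(P):b_{n_l}(P)\Bigr).
\]
By Theorem \ref{position} in genus $g-1\ge2$, we have $b_{n_j}\neq0$, and
$b_{n_k}/b_{n_l}$ is a nonconstant function on $C'$. As $P$ and $\sigma_0$ vary,
these points are therefore Zariski dense in $\PP^2$. Rescaling the last row and
the last column, we conclude that $Y_M$ contains every matrix
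\begin{equation}\label{block}
\begin{pmatrix}A&0\\r&s\end{pmatrix},\qquad
r_a=0\ \text{ for }a\notin\{j,k,l\},
\end{equation}
with $A=A_N(\tau'_0)$. By invariance, the same holds with
$A=S\,A_N(\tau_0')\,T$. Since $N$ is free, it holds for every $A$.

Finally, take a general matrix in the irreducible hypersurface $\{\Delta=0\}$.
Its columns indexed by $I\setminus\{j,k,l\}$ span a hyperplane of $\C^g$, which
does not contain the last column. A change of basis of $\C^g$ brings it to the
form \eqref{block}. This proves \eqref{claim}.
\end{proof}

\begin{corollary}\label{free}
Free systems exist in every genus $g\ge2$. For $g\ge56$, every essentially
independent system is free.
\end{corollary}

\begin{proof}
For the first claim, extend the system of genus two repeatedly. For the second,
start from the Aronhold set of Remark \ref{examples}. It is free and essentially
independent, and its space $W$ is all of $\F_2^6$. Four applications of Lemma
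\ref{twostep}, together with Proposition \ref{step}, give a free and essentially
independent system $N_0$ of genus $11$ with $\rho(N_0)=14$. Now apply
Propositions \ref{chain} and \ref{step}.
\end{proof}

We can now state and prove our main result.

\begin{theorem}\label{main}
Let $g\ge3$.
\begin{itemize}
\item[(i)] A general collection of $g+4$ hyperplanes of $\PP^{g-1}$ consists of
theta hyperplanes of at least one, and of only finitely many, smooth canonical
curves.
\item[(ii)] No smooth canonical curve has $g+5$ general hyperplanes as theta
hyperplanes. Any $g+3$ theta hyperplanes of a smooth canonical curve are shared
by a family of such curves of dimension at least $g-1$.
\item[(iii)] Let $g\ge56$. The curve in {\rm(i)} can be chosen so that, in a
suitable homology basis, the characteristics of the hyperplanes form any given
essentially independent system. On a general curve, any $g+4$ theta hyperplanes
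with essentially independent characteristics are shared by only finitely many
smooth canonical curves.
\item[(iv)] For $g\ge56$, the number of curves in {\rm(i)} is at least
$2^{\binom{g+3}{2}-2}$.
\end{itemize}
\end{theorem}

\begin{proof}
The source of $\Phi_n$ has pure dimension $(g-1)(g+4)$, and its target has
dimension $(g-1)n$. This gives (ii). It also shows that the fibres of
$\Phi_{g+4}$ over a dense open set $\Omega$ are finite.

If $M$ is free, then by \eqref{dominant} the image of $\ZZ_M$ contains a dense
open set, and the general point of $\ZZ_M$ maps to $\Omega$. So (i) and (iii)
follow from Corollary \ref{free}.

For (iv), number the hyperplanes. Each curve in (i) determines the matrix
\eqref{gram} of their characteristics. By (iii) it suffices to count the
matrices that arise from essentially independent systems. Let $B$ be an
alternating matrix over $\F_2$ of size $g+3$ and rank $\rho\ge8$. Give
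$\F_2^{g+3}$ the quadratic form with polar form $B$ that vanishes on the
standard basis $(e_a)$. Adjoining vectors dual to a basis of the radical, we
embed it in a nondegenerate quadratic space of dimension $2g+6-\rho\le2g-2$.
Adding an orthogonal summand of suitable dimension and Arf invariant, we embed
it in $(\F_2^{2g},q_{m_1})$ with $m_1$ odd. Then $m_1$ and the $m_1+e_a$ form an
essentially independent system with Gram matrix $B$.

There are $2^{\binom{g+3}{2}}$ alternating matrices of size $g+3$. The
proportion whose leading $8\times8$ block is nonsingular is
$\frac12\cdot\frac78\cdot\frac{31}{32}\cdot\frac{127}{128}>\frac14$.
\end{proof}

\begin{remark}
Part (iii) covers almost all choices. The affine span of $s$ characteristics has
at most $2^{s-1}$ elements, so $g+4$ random odd characteristics fail to be
essentially independent with probability less than $16/(2^g-1)$. We have not
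tried to optimize the bound $56$; by Remark \ref{examples}, some restriction on
the genus is necessary.

The uniqueness in Aronhold's theorem cannot extend to large genus, even for one
system $M$. If $\Phi_{g+4}|_{\ZZ_M}$ were birational, the moduli space of curves
would be unirational, whereas it is of general type for $g\ge24$ \cite{EH}. We
do not decide whether $g+5$ theta hyperplanes determine the general curve
uniquely.
\end{remark}

Finally, we write down the moduli provided by a free system
$m_1,\dots,m_{g+4}$. For $1\le i\le g$ and $1\le a\le4$, let $D_{ia}$ be the
Nullwert obtained from $D(m_1,\dots,m_g)$ by replacing $m_i$ with $m_{g+a}$. As
for bitangents \cite{DFS}, Cramer's rule expresses the linear relations among
the hyperplanes through these Nullwerte:
\[
D(m_1,\dots,m_g)\,b_{m_{g+a}}=\sum_{i=1}^gD_{ia}\,b_{m_i}.
\]

\begin{corollary}\label{moduli}
For a free system of genus $g\ge2$, the $3g-3$ functions
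\[
\xi_{ia}=\frac{D_{ia}\,D_{11}}{D_{i1}\,D_{1a}},\qquad 2\le i\le g,\quad 2\le a\le4,
\]
are algebraically independent on $\J_g$. Hence they determine the general curve
up to finitely many choices.
\end{corollary}

\begin{proof}
They are defined at the general point of $\J_g$ by Theorem \ref{position}. As
functions of the matrix, they are invariant under $A\mapsto SAT$. So a relation
among them would hold on $Y_M$, that is, for all $g\times(g+4)$ matrices. But
they take arbitrary values on the matrices $(1_g\mid B)$, where the first row
and the first column of $B$ consist of ones. The last claim follows because the
$\xi_{ia}$ are rational functions on the moduli space of curves with level two
structure, which has dimension $3g-3$.
\end{proof}

For $g=2$ these are cross-ratios of the six branch points. For $g=3$ and an
Aronhold set they are the classical moduli of a plane quartic, which go back to
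Riemann and Weber; see \cite[Chapter 6]{Do} for the history.

\end{document}
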